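\documentclass[12pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\p}{\mathrm{p}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Proof of the Large $n$ Expansions for Pollaczek-Jacobi Type
Orthogonal Polynomials and Their Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large $n$ expansions found by Min and Chen for the weight
$$
w(x,t)=(1-x^2)^\al\mathrm{e}^{-\frac{t}{1-x^2}},\qquad x\in(-1,1),\;\;t>0.
$$
They concern the recurrence coefficient $\bt_n(t)$, the sub-leading coefficient $\p(n,t)$,
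the Hankel determinant $D_n(t)$ and its logarithmic derivative. All four quantities are
governed by one positive sequence. We write the difference equation of this sequence in a
form that obeys a maximum principle, and this forces the sequence to follow the formal
series solution to all orders. The proof uses neither the Coulomb fluid approximation nor
Riemann-Hilbert analysis. It is valid for every real $\al$, uniformly for $t$ in compact
subsets of $(0,\infty)$.
\end{abstract}

\noindent\textbf{Keywords}: Orthogonal polynomials; Pollaczek-Jacobi type weight; Hankel
determinant; Difference equations; Maximum principle; Asymptotic expansions.

\noindent\textbf{Mathematics Subject Classification 2020}: 42C05, 41A60, 39A22.

\section{Introduction}
The behavior of orthogonal polynomials of large degree on $[-1,1]$ depends on how fast the
weight decays at the endpoints. Szeg\H{o}'s theory \cite{Szego} applies when
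$\ln w(x)/\sqrt{1-x^2}$ is integrable. For a Jacobi weight times a positive analytic
function, Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV} obtained complete
asymptotic expansions by Riemann-Hilbert analysis.

An essential singularity at an endpoint can take the weight out of the Szeg\H{o} class.
Chen and Dai \cite{ChenDai} related the weight
$$
x^\al(1-x)^\bt\mathrm{e}^{-t/x},\qquad x\in(0,1),
$$
to Painlev\'e V. Wang and Fan \cite{WangFan} carried out a Riemann-Hilbert analysis of the
polynomials and the correlation kernel when $\mathrm{e}^{-t/x}$ is replaced by
$\mathrm{e}^{-t/(x(1-x))}$. By the same method, Xu, Dai and Zhao \cite{XDZ} treated the
Hankel determinant of the Laguerre analogue $x^\al\mathrm{e}^{-x-t/x}$.

Our subject is the even weight
\begin{equation}\label{wei}
w(x,t):=(1-x^2)^\al\mathrm{e}^{-\frac{t}{1-x^2}},\qquad x\in(-1,1),\;\;\al\in\mathbb{R},\;\;t>0,
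\end{equation}
which Min and Chen \cite{MC} studied for $\al>0$. Write $\av{f}:=\int_{-1}^1f(x)w(x,t)dx$.
The monic orthogonal polynomials have the parity of their degree, and we put
$$
P_n(x)=x^n+\p(n,t)x^{n-2}+\cdots,\qquad h_n:=\av{P_n^2},\qquad \p(0,t)=\p(1,t)=0.
$$
We shall use the following standard facts \cite{Szego}. The zeros of $P_n$ lie in $(-1,1)$, and
\begin{equation}\label{rr}
xP_n=P_{n+1}+\bt_nP_{n-1},\qquad \bt_n=\p(n,t)-\p(n+1,t),
\end{equation}
where $\bt_0=0$ and $\bt_n=h_n/h_{n-1}$ for $n\ge1$. The Hankel determinant
$D_n(t):=\det\left(\av{x^{i+j}}\right)_{i,j=0}^{n-1}$, with $D_0:=1$, satisfies
\begin{equation}\label{hankel}
D_n=\prod_{j=0}^{n-1}h_j,\qquad \bt_n=\frac{D_{n+1}D_{n-1}}{D_n^2}.
\end{equation}
We also set
$$
\s_n(t):=2t\frac{d}{dt}\ln D_n(t).
$$

The main result of \cite{MC} consists of the large $n$ expansions of $\bt_n$, $\p(n,t)$,
$\s_n$ and $\ln D_n$ (Theorems 4.2, 4.3, 4.5 and 4.6 there). In that paper, ladder operators
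lead to a difference equation of degree six for $\bt_n$ and to another one for $\p(n,t)$.
The form of the expansions is taken from the Coulomb fluid approximation \cite{ChenIsmail},
and the coefficients are found by substitution; no separate estimate of the remainders is
made. The same scheme has recently been applied to the Laguerre analogue \cite{MinWu}. We
are not aware of another derivation of these four expansions.

For Freud weights, remainders can be estimated from the difference equation alone. This
goes back to Lew and Quarles \cite{LQ}. General theorems are due to M\'at\'e and Nevai
\cite{MN} and to Bauldry, M\'at\'e and Nevai \cite{BMN}; see \cite{CFJ} for a recent
application. These theorems require that the limiting linearized equation have no
characteristic root on the unit circle, whereas the equation below has the double root $1$.
We show that a monotonicity property can take the place of this hypothesis. The resulting
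estimate, Lemma \ref{comp}, is the only analytic step of the proof, and it needs no
knowledge even of the leading term. In addition, our equation is a small perturbation of a
cubic and is solved in powers of $(n+\al)^{-2/3}$. Three coefficients, found by hand, give
every coefficient listed in the four theorems of \cite{MC}.

Section 2 derives the difference equation directly from orthogonality. Section 3 contains
the maximum principle and the expansion of the solution. The four theorems are stated and
deduced in Section 4. Throughout, $\al$ is fixed and
$$
N:=n+\al.
$$
The sign $\sim$ denotes an asymptotic expansion to all orders as $n\to\infty$. All estimates
are uniform for $t$ in compact subsets of $(0,\infty)$.

\section{Auxiliary Quantities and a Second-Order Difference Equation}
Put $y_0:=t$, $R_{-1}:=0$ and
$$
y_n:=t+\frac{2t}{h_{n-1}}\av{\frac{xP_nP_{n-1}}{1-x^2}}\quad(n\ge1),\qquad
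R_n:=\frac{2t}{h_n}\av{\frac{P_n^2}{1-x^2}}\quad(n\ge0).
$$
Thus $R_n$ and $r_n=y_n-t$ are the auxiliary quantities of the ladder operator method
\cite{ChenIts,MC}. The three identities in the next lemma appear in \cite[Section 2]{MC}.
We prove them directly, and obtain the inequality $y_n>t$ on the way.

\begin{lemma}\label{ident}
We have $y_n>t$ for $n\ge1$. For $n\ge0$,
\begin{align}
R_n&=y_n+y_{n+1},\label{i1}\\
y_n^2-t^2&=\bt_nR_nR_{n-1},\label{i2}\\
2\p(n,t)&=y_n-t-n+(2N+1)\bt_n.\label{i3}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{rr}),
$$
y_n+y_{n+1}-2t=\frac{2t}{h_n}\av{\frac{xP_n(\bt_nP_{n-1}+P_{n+1})}{1-x^2}}
=\frac{2t}{h_n}\av{\frac{x^2P_n^2}{1-x^2}}=R_n-2t.
$$
The other two identities are trivial for $n=0$, so let $n\ge1$.

By parity, the factors $x/(1-x^2)$ and $1/(1-x^2)$ in the definitions of $y_n$ and $R_n$ may
both be replaced by $1/(1-x)$. Let $Q_n:=\av{P_n/(1-x)}$. The polynomial
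$(P_j(x)-P_j(1))/(1-x)$ has leading term $-x^{j-1}$ (it is zero if $j=0$), so orthogonality gives
$$
R_j=\frac{2tP_j(1)Q_j}{h_j},\qquad
y_n-t=\frac{2tP_{n-1}(1)Q_n}{h_{n-1}},\qquad
y_n+t=\frac{2tP_n(1)Q_{n-1}}{h_{n-1}}.
$$
The product of the last two formulas is (\ref{i2}). Since $R_n>0$ and all $P_j(1)>0$, we
have $Q_n>0$ and hence $y_n>t$.

Next, $[(1-x^2)w]'=-2x\left(\al+1+\frac{t}{1-x^2}\right)w$, and integration by parts yields
$$
\av{(1-x^2)(P_nP_{n-1})'}=2(\al+1)h_n+(y_n-t)h_{n-1}.
$$
On the left we have $\av{(P_nP_{n-1})'}=nh_{n-1}$ and $\av{x^2P_nP_{n-1}'}=(n-1)h_n$. From
$x^2P_n'=nxP_n-2\p(n,t)x^{n-1}+\cdots$ we also get
$\av{x^2P_n'P_{n-1}}=nh_n-2\p(n,t)h_{n-1}$. Division by $h_{n-1}$ gives (\ref{i3}).
\end{proof}

For any sequence with $z_n>t$, define
\begin{equation}\label{E}
E_n[z]:=f_n(z_n)-\left(N+\tfrac12\right)\tau_n[z]+\left(N-\tfrac12\right)\tau_{n-1}[z],
\qquad \tau_n[z]:=\frac{z_{n+1}-z_n}{z_{n+1}+z_n},
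\end{equation}
where
\begin{equation}\label{f}
f_n(x):=x-\frac{2Nt^2-2\al tx}{x^2-t^2}=x-\frac{2nt^2}{x^2-t^2}+\frac{2\al t}{x+t},\qquad x>t.
\end{equation}

\begin{theorem}\label{diff}
For $n\ge1$, the sequence $y_n$ solves the second-order difference equation
\begin{equation}\label{main}
E_n[y]=0.
\end{equation}
Moreover,
\begin{align}
4\bt_n&=\left(1-t^2/y_n^2\right)(1-\tau_n[y])(1+\tau_{n-1}[y]),\label{by}\\
\s_n&=N^2-\al^2+2\al t-2Ny_n-(4N^2-1)\bt_n.\label{sy}
\end{align}
\end{theorem}

\begin{proof}
By (\ref{i1}),
\begin{equation}\label{tau}
2y_n/R_n=1-\tau_n[y],\qquad 2y_n/R_{n-1}=1+\tau_{n-1}[y],
\end{equation}
so (\ref{by}) is a restatement of (\ref{i2}). Taking differences in $n$ of (\ref{i3}) and
of (\ref{i2}), and using (\ref{rr}) and (\ref{i1}), we find for $n\ge0$
\begin{equation}\label{dy}
y_{n+1}-y_n=1+(2N-1)\bt_n-(2N+3)\bt_{n+1}=\bt_{n+1}R_{n+1}-\bt_nR_{n-1}.
\end{equation}
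Let
$$
I_n:=y_n^2-t^2-2Ny_n+2\al t+\bt_n\left[(2N+1)R_{n-1}+(2N-1)R_n\right].
$$
Then $I_0=0$, and (\ref{i1}) and (\ref{dy}) give
\begin{align*}
I_{n+1}-I_n={}&R_n\left[y_{n+1}-y_n+(2N+3)\bt_{n+1}-(2N-1)\bt_n\right]\\
&+(2N+1)(\bt_{n+1}R_{n+1}-\bt_nR_{n-1})-(2N+2)y_{n+1}+2Ny_n\\
={}&R_n-y_{n+1}-y_n=0.
\end{align*}
Hence $I_n=0$. Multiplying by $y_n/(y_n^2-t^2)$ and using (\ref{i2}) and (\ref{tau}), we
obtain (\ref{main}).

Both sides of (\ref{sy}) vanish at $n=0$. Since $\partial_tP_n$ has degree less than $n$, we
have $h_n'(t)=-\av{P_n^2/(1-x^2)}$, so that $\s_{n+1}-\s_n=2th_n'/h_n=-R_n$. By (\ref{dy}),
the increment of the right side is
$(2N+1)(y_{n+1}-y_n)-(2N+2)y_{n+1}+2Ny_n$, which is also $-R_n$.
\end{proof}

\begin{remark}
It is noted in \cite[Remark 2]{MC} that $r_n$ satisfies a second-order difference equation.
What matters here is the arrangement (\ref{E}), in which $E_n[z]$ decreases in $z_{n\pm1}$
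and, for large $n$, $f_n$ increases. If the two $\tau$ terms are dropped, then $u=t/y_n$
solves $2Nu^3+(t-2\al)u^2-t=0$. This is the cubic that determines the support of the
Coulomb fluid in \cite{MC}.
\end{remark}

\section{Maximum Principle and the Expansion of $y_n$}
We first show that any approximate solution of (\ref{main}) is close to $y_n$. Subtracting
two equations to reach a three-term inequality is a familiar way to prove uniqueness of
positive solutions of discrete Painlev\'e I; see, e.g., \cite{ANSV}.

\begin{lemma}\label{comp}
Suppose that $z_n>t$ for large $n$, that $z_n=O(n)$, and that $E_n[z]=O(n^{-s})$ for some
$s>0$. Then
$$
d_n:=\ln(y_n/z_n)=O(n^{1-s}).
$$
\end{lemma}

\begin{proof}
Let $n$ be large. As $|\tau_n[y]|<1$, equation (\ref{main}) gives $f_n(y_n)\le2N$. On the
other hand, $f_n(x)\ge x-n-|\al|$ for $x\ge2t$. Thus $t<y_n=O(n)$, and $d_n=O(\ln n)$.

For every $x>t$, the inequality of arithmetic and geometric means gives
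$$
xf_n'(x)=x+\frac{4nt^2x^2}{(x^2-t^2)^2}-\frac{2\al tx}{(x+t)^2}
\ge x+\frac{4nt^2}{x^2}-\frac{|\al|}{2}\ge3(nt^2)^{1/3}-\frac{|\al|}{2}\ge(nt^2)^{1/3}.
$$
Also, $\tau_n[z]=\tanh\frac12(\ln z_{n+1}-\ln z_n)$. By the mean value theorem in
logarithmic variables,
$$
f_n(y_n)-f_n(z_n)=\lambda_nd_n,\qquad \tau_n[y]-\tau_n[z]=\theta_n(d_{n+1}-d_n),
$$
where $\lambda_n\ge(nt^2)^{1/3}$ and $0<\theta_n\le\frac12$. Put
$A_n:=(N+\frac12)\theta_n>0$, so that $A_n+A_{n-1}\le N$. Subtracting $E_n[z]$ from
$E_n[y]=0$, we get
\begin{equation}\label{lin}
(\lambda_n+A_n+A_{n-1})d_n=A_nd_{n+1}+A_{n-1}d_{n-1}-E_n[z].
\end{equation}
Since $\lambda_n\ge1$ and $N/(N+\lambda_n)\le1-cn^{-2/3}$ for some $c>0$, it follows that
$$
|d_n|\le\left(1-cn^{-2/3}\right)\max\{|d_{n-1}|,|d_{n+1}|\}+|E_n[z]|.
$$
Apply this inequality $\lfloor n/2\rfloor$ times in succession. All indices stay in
$[n/2,2n]$, so
$$
|d_n|\le\left(1-c(2n)^{-2/3}\right)^{\lfloor n/2\rfloor}O(\ln n)+O(n\cdot n^{-s}).
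$$
The first term decays faster than any power of $n$.
\end{proof}

It remains to construct approximate solutions. From now on we write
\begin{equation}\label{delta}
\de:=\left(\frac{t}{2N}\right)^{2/3},\qquad k:=\frac{t-2\al}{3t},\qquad
\text{so that}\qquad \frac1{N^2}=\frac{4\de^3}{t^2},\qquad 2N\de=\frac{t}{\sqrt\de}.
\end{equation}

\begin{theorem}\label{yexp}
There are polynomials $\ga_j$ in $k$ and $t^{-2}$ such that
\begin{equation}\label{ye}
y_n\sim2N\de\Big(1+\sum_{j=1}^\infty\ga_j\de^j\Big),\qquad
\ga_1=k,\qquad \ga_2=0,\qquad \ga_3=\frac{4k}{27t^2}-\frac{k^3}{3}.
\end{equation}
\end{theorem}

\begin{proof}
Take $z_n=2N\de\,Y(\de)$, where $Y(\de)=1+\ga_1\de+\cdots+\ga_m\de^m$ is to be chosen. With
$\de$ and $\ep$ as independent variables, let
$$
T(\de,\ep):=\tanh\left(\frac16\ln(1+\ep)+\frac12\ln\frac{Y\big(\de(1+\ep)^{-2/3}\big)}{Y(\de)}\right).
$$
Then $\tau_n[z]=T(\de,1/N)$ and $\tau_{n-1}[z]=-T(\de,-1/N)$. The function $T$ is analytic
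near the origin, and $T=T_1(\de)\ep+T_2(\de)\ep^2+O(\ep^3)$ with
\begin{equation}\label{T}
T_1=\frac16-\frac{\ga_1\de}{3}+O(\de^2),\qquad T_2=-\frac1{12}+\frac{5\ga_1\de}{18}+O(\de^2).
\end{equation}
Therefore
$$
\Lambda:=\ep^{-2}\left[\left(1+\tfrac\ep2\right)T(\de,\ep)+\left(1-\tfrac\ep2\right)T(\de,-\ep)\right]
=T_1+2T_2+O(\ep^2)
$$
is analytic and even in $\ep$. On setting $\ep^2=N^{-2}=4\de^3/t^2$, it becomes an analytic
function of $\de$ alone, and $\Lambda=\frac29\ga_1\de+O(\de^2)$. The two $\tau$ terms in
(\ref{E}) add up to $-\Lambda/N$. Together with (\ref{f}) and (\ref{delta}), this gives
\begin{equation}\label{G}
E_n[z]=\frac{t\,G(\de)}{\sqrt\de\,(Y^2-\de)},\qquad
G(\de):=Y^3-3k\de Y-1-\frac{2\de^2}{t^2}(Y^2-\de)\Lambda.
\end{equation}

We have $G(0)=0$. Adding $\ga\de^j$ to $Y$, with $j\ge1$, changes $T$ and hence $\Lambda$ by
an analytic multiple of $\de^j$. So it changes $G$ by $3\ga\de^j+O(\de^{j+1})$. The
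condition $G=O(\de^{m+1})$ thus determines $\ga_1,\ldots,\ga_m$ one after another, as
polynomials in $k$ and $t^{-2}$ that do not depend on $m$. The first three equations are
$$
\ga_1-k=0,\qquad \ga_2+\ga_1^2-k\ga_1=0,\qquad
3\ga_3+6\ga_1\ga_2+\ga_1^3-3k\ga_2=\frac{4\ga_1}{9t^2},
$$
and they give the values in (\ref{ye}).

With this choice $E_n[z]=O(\de^{m+1/2})$. The bound is locally uniform in $t$ because $G$ is
jointly analytic in $\de$ and $t$. Since $n=O(\de^{-3/2})$, Lemma \ref{comp} yields
\begin{equation}\label{yz}
\ln(y_n/z_n)=O(\de^{m-1}).
\end{equation}
As $m$ is arbitrary, (\ref{ye}) follows.
\end{proof}

\section{Expansions of the Polynomial Coefficients and the Hankel Determinant}
We now insert (\ref{ye}) into the identities of Section 2. Each result comes out in powers
of $N$. We pass to powers of $n$, the form used in \cite{MC}, by the binomial series
\begin{equation}\label{bin}
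N^s=n^s+s\al n^{s-1}+\tfrac12s(s-1)\al^2n^{s-2}+\cdots.
\end{equation}

\begin{theorem}\label{tb}
As $n\to\infty$,
$$
\bt_n(t)\sim\frac14+\sum_{j=1}^\infty\frac{a_j}{n^{j/3}},
$$
where $a_1=a_3=0$ and
\begin{gather*}
a_2=-\frac{t^{2/3}}{4\cdot2^{2/3}},\qquad a_4=\frac{t^{1/3}(t-2\al)}{12\cdot2^{1/3}},\qquad
a_5=\frac{\al t^{2/3}}{6\cdot2^{2/3}},\qquad a_6=\frac{5-3(t-2\al)^2}{144},\\
a_7=-\frac{\al t^{1/3}(t-2\al)}{9\cdot2^{1/3}},\qquad
a_8=\frac{5\left[2t^3-12\al t^2-(12\al^2+17)t-16\al(\al^2-1)\right]}{1296\cdot2^{2/3}\,t^{1/3}}.
\end{gather*}
\end{theorem}

\begin{proof}
In the notation of the last proof, (\ref{by}) and (\ref{yz}) give, for every $m$,
$$
4\bt_n=\left(1-\de Y^{-2}\right)\big(1-T(\de,\ep)\big)\big(1-T(\de,-\ep)\big)+O(\de^{m-1}),
\qquad \ep=1/N.
$$
The product is even in $\ep$, hence analytic in $\de$. So $\bt_n$ has a complete expansion
in powers of $\de$. By (\ref{ye}) and (\ref{T}),
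\begin{align*}
1-\de Y^{-2}&=1-\de+2k\de^2-3k^2\de^3+\left(\frac{10k^3}{3}+\frac{8k}{27t^2}\right)\de^4+O(\de^5),\\
\big(1-T(\de,\ep)\big)\big(1-T(\de,-\ep)\big)&=1-(2T_2+T_1^2)\ep^2+O(\ep^4)
=1+\frac{5\de^3-16k\de^4}{9t^2}+O(\de^5).
\end{align*}
Multiplying, we get
\begin{equation}\label{bd}
4\bt_n=1-\de+2k\de^2+\left(\frac{5}{9t^2}-3k^2\right)\de^3
+\left(\frac{10k^3}{3}-\frac{40k+15}{27t^2}\right)\de^4+O(\de^5).
\end{equation}
By (\ref{delta}), this says that
\begin{equation}\label{bN}
\bt_n=\frac14+\frac{a_2}{N^{2/3}}+\frac{a_4}{N^{4/3}}+\frac{a_6}{N^2}+\frac{\hat a_8}{N^{8/3}}+\cdots,
\qquad \hat a_8=\frac{5\left[2(t-2\al)^3-17t+16\al\right]}{1296\cdot2^{2/3}\,t^{1/3}}.
\end{equation}
Now (\ref{bin}) gives $a_5=-\frac23\al a_2$, $a_7=-\frac43\al a_4$ and
$a_8=\hat a_8+\frac59\al^2a_2$.
\end{proof}

\begin{theorem}\label{tp}
As $n\to\infty$,
$$
\p(n,t)\sim\sum_{j=-3}^\infty\frac{b_j}{n^{j/3}},
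$$
where
\begin{gather*}
b_{-3}=-\frac14,\qquad b_{-2}=0,\qquad b_{-1}=\frac{3t^{2/3}}{4\cdot2^{2/3}},\qquad
b_0=\frac{2\al+1-4t}{8},\qquad b_1=\frac{t^{1/3}(t-2\al)}{4\cdot2^{1/3}},\\
b_2=\frac{(2\al-1)t^{2/3}}{8\cdot2^{2/3}},\qquad b_3=\frac{5-3(t-2\al)^2}{144},\qquad
b_4=\frac{(2\al-1)t^{1/3}(2\al-t)}{24\cdot2^{1/3}}.
\end{gather*}
\end{theorem}

\begin{proof}
The complete expansion exists by (\ref{i3}) and Theorems \ref{yexp} and \ref{tb}. From
(\ref{ye}) we have $\frac12y_n=-4a_2N^{1/3}+2a_4N^{-1/3}+O(N^{-5/3})$. Hence (\ref{i3}) and
(\ref{bN}) give
$$
\p(n,t)=-\frac n4-3a_2N^{1/3}+\frac{2\al+1-4t}{8}+\frac{3a_4}{N^{1/3}}+\frac{a_2}{2N^{2/3}}
+\frac{a_6}{N}+\frac{a_4}{2N^{4/3}}+O(N^{-5/3}).
$$
By (\ref{bin}), $b_{-1}=-3a_2$, $b_1=3a_4$, $b_2=(\frac12-\al)a_2$, $b_3=a_6$ and
$b_4=(\frac12-\al)a_4$.
\end{proof}

\begin{theorem}\label{ts}
As $n\to\infty$,
\begin{align*}
\s_n(t)={}&-\frac{3t^{2/3}n^{4/3}}{2^{2/3}}-\frac{t^{1/3}(t-2\al)n^{2/3}}{2^{1/3}}
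-2^{4/3}\al t^{2/3}n^{1/3}+\frac{3t^2+60\al t-24\al^2+4}{36}\\
&-\frac{2^{2/3}\al t^{1/3}(t-2\al)}{3n^{1/3}}
-\frac{t^3-6\al t^2+48\al^2t+2t-8\al^3+8\al}{54\,t^{1/3}(2n)^{2/3}}+O(n^{-1}).
\end{align*}
\end{theorem}

\begin{proof}
Write (\ref{sy}) as $\s_n=2\al t-\al^2+\bt_n+N^2(1-4\bt_n-2y_n/N)$. By (\ref{ye}) and (\ref{bd}),
$$
1-4\bt_n-\frac{2y_n}{N}=-3\de-6k\de^2+\left(3k^2-\frac5{9t^2}\right)\de^3
+\left(\frac{8k+5}{9t^2}-2k^3\right)\de^4+O(\de^5).
$$
Since $N^2=t^2/(4\de^3)$ and $\bt_n=\frac14(1-\de)+O(\de^2)$, we obtain
\begin{equation}\label{sd}
\s_n=-\frac{3t^2}{4\de^2}-\frac{t(t-2\al)}{2\de}+S(t)-\frac{(t-2\al)^3+2t+8\al}{54t}\,\de+O(\de^2),
\end{equation}
where $S(t):=(3t^2+60\al t-24\al^2+4)/36$. It remains to apply (\ref{delta}) and (\ref{bin}).
\end{proof}

For the Hankel determinant we follow the plan of \cite{MC}. The second difference of
$\ln D_n$ fixes all but two terms, and $\s_n$ fixes the way these two depend on $t$. Here
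both steps are carried out with remainders.

\begin{theorem}\label{td}
There are constants $\tilde c_0(\al)$ and $\tilde c_1(\al)$, independent of $t$, such that as
$n\to\infty$,
\begin{align*}
\ln D_n(t)={}&-n^2\ln2-\frac{9t^{2/3}n^{4/3}}{4\cdot2^{2/3}}-\tilde c_1(\al)n
-\frac{3t^{1/3}(t-8\al)n^{2/3}}{8\cdot2^{1/3}}-\frac{3\al t^{2/3}n^{1/3}}{2^{2/3}}\\
&+\frac{12\al^2-5}{36}\ln n+\frac{3t^2+120\al t-8(6\al^2-1)\ln t}{144}-\tilde c_0(\al)
-\frac{\al t^{1/3}(t-8\al)}{4(2n)^{1/3}}\\
&-\frac{5t^3-48\al t^2+40(24\al^2+1)t+320\al(\al^2-1)}{1440\,t^{1/3}(2n)^{2/3}}+O(n^{-1}).
\end{align*}
\end{theorem}

\begin{proof}
Let $\Delta^2g_n:=g_{n+1}-2g_n+g_{n-1}$ and
$K:=5t^3-48\al t^2+40(6\al^2+1)t+320\al(\al^2-1)$. By (\ref{hankel}) and (\ref{bd}),
\begin{equation}\label{lnb}
\Delta^2\left(\ln D_n+n^2\ln2\right)=\ln(4\bt_n)
=-\de+\frac{t-8\al}{6t}\de^2+\frac{5-12\al^2}{9t^2}\de^3-\frac{K+120t}{324t^3}\de^4+O(\de^5).
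\end{equation}
Taylor's formula and (\ref{delta}) give, up to errors $O(\de^5)$,
$$
\Delta^2\de^{-2}=\frac{16\de}{9t^2}+\frac{160\de^4}{243t^4},\qquad
\Delta^2\de^{-1}=-\frac{8\de^2}{9t^2},\qquad
\Delta^2\ln N=-\frac{4\de^3}{t^2},\qquad
\Delta^2\de=\frac{40\de^4}{9t^2}.
$$
So the right side of (\ref{lnb}) equals $\Delta^2\Phi_n+O(n^{-10/3})$, where
$$
\Phi_n(t):=-\frac{9t^2}{16\de^2}-\frac{3t(t-8\al)}{16\de}+\frac{12\al^2-5}{36}\ln N-\frac{K\de}{1440t}.
$$
The error term can be summed twice from $n$ to $\infty$. Hence there are numbers $c_0(t)$ and
$c_1(t)$ with
\begin{equation}\label{dd}
\ln D_n(t)=-n^2\ln2+\Phi_n(t)-c_1(t)n-c_0(t)+O(n^{-4/3}).
\end{equation}

Since (\ref{sd}) is locally uniform in $t$, it may be integrated:
$$
\ln\frac{D_n(t)}{D_n(1)}=\int_1^t\frac{\s_n(v)}{2v}dv
=C_1(t)N^{4/3}+C_2(t)N^{2/3}+\int_1^t\frac{S(v)}{2v}dv+o(1),
$$
where $C_1$ and $C_2$ do not depend on $n$. Up to $o(1)$, the difference
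$\Phi_n(t)-\Phi_n(1)$ is also a linear combination of $N^{4/3}$ and $N^{2/3}$. Comparison
with (\ref{dd}) shows that $c_1(t)=c_1(1)=:\tilde c_1(\al)$ and
$$
-c_0(t)=-c_0(1)+\int_1^t\frac{S(v)}{2v}dv
=\frac{3t^2+120\al t-8(6\al^2-1)\ln t}{144}-\tilde c_0(\al)
$$
for a constant $\tilde c_0(\al)$. The theorem follows from (\ref{dd}) and (\ref{bin}).
\end{proof}

\begin{remark}
As in \cite{MC}, the constants $\tilde c_0(\al)$ and $\tilde c_1(\al)$ are not evaluated.
They enter as constants of summation in (\ref{dd}).
\end{remark}

\end{document}
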